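# Analytic dynamical phase diagram of phase-imprinted solitons and their transmission through a Mott-insulator shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study phase imprinting in the Bose–Hubbard model within the time-dependent Gutzwiller approximation. Simulations by Watanabe, Watabe, and Nikuni distinguished in-phase, out-of-phase, hybrid, and wavelet excitations, but gave no analytic criterion separating them. We derive the boundaries, with error bounds, for wide imprints throughout the superfluid (SF) phase. They are fixed by three derivatives of the ground-state condensate number. We also find a fifth type, with two condensate peaks, which occurs next to the tip of a Mott-insulator (MI) lobe exactly when its filling is at least five. For weak imprints we prove the Korteweg–de Vries (KdV) limit and count the solitons. Finally, we prove the transmission law for wide pulses at an SF–MI–SF junction. Perfect transmission does not require equal chemical potentials, and it can turn an in-phase pulse into an out-of-phase pulse.

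## I. INTRODUCTION

Bosons in an optical lattice realize the SF–MI transition [1,2]. Close to the MI lobes, the condensate number differs greatly from the particle number, and the two need not respond in the same way to a perturbation. Phase imprinting, the standard way of making dark solitons [3], exposes this difference.

Krutitsky, Larson, and Lewenstein [4] simulated phase imprinting with the Gutzwiller equation. The particle number always developed a peak and a dip. The condensate either followed it, did the opposite, or only oscillated around the imprint. Watanabe, Watabe, and Nikuni [5] mapped these regimes numerically and found a hybrid regime with two condensate dips. They also observed transmission through an MI shell when the superfluids on its two sides had matching chemical potentials or fillings.

Related analytic work has treated limiting cases. For hard-core bosons, solitary waves and KdV equations were derived in Refs. [6,7]. For weak interactions, the KdV limit is rigorous [8], and the impedance law for linear phonons is known [9]. At general coupling, the linearized Gutzwiller equation [10] has been found numerically to have arcs on which the phonon is particle–hole symmetric [11] or carries no condensate oscillation [12]. Uniqueness of the Gutzwiller ground state was proved recently [13].

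Two questions raised by Ref. [5] are left open by these works. First, what determines the boundaries of the dynamical phase diagram, and is the list of types complete? Linear theory cannot decide this, since it makes the two pulses opposite in sign and so excludes the hybrid. Second, which quantity must be matched across an MI shell?

In this paper, we answer both questions for the nonlinear Gutzwiller equation in the limit of a wide imprint, at arbitrary coupling. Section III gives the phase diagram, and Secs. IV and V treat the junction. The proofs are in the appendices.

## II. MODEL

We set $\hbar=1$ and write $E_n=Un(n-1)/2-\mu n$ with $U>0$. The Gutzwiller state $f^{(l)}$ at site $l\in\mathbb Z$ obeys

$$
i\dot f^{(l)}=\big(E_{\hat n}-\Psi_l\hat b^\dagger-\Psi_l^*\hat b\big)f^{(l)},\qquad
\Psi_l=J(\Phi_{l+1}+\Phi_{l-1})+2J'\Phi_l, \tag{1}
$$

where $\Phi_l=\langle\hat b\rangle_l$, $J>0$, and $J'\ge0$. The case $J'=0$ is the chain of Ref. [5], and $J'=2J$ describes planar excitations of a cubic lattice. As in numerical work [4], the local Fock space is truncated at $n\le N$. The cutoff $N\ge2$ is arbitrary but fixed.

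The observables are $n_l=\langle\hat n\rangle_l$ and $n_{cl}=|\Phi_l|^2$. Their deviations from the ground state are denoted by $\delta n_l$ and $\delta n_{cl}$. The imprint multiplies the ground state by $e^{-i\phi_l\hat n}$, with

$$
\phi_l=\frac{\Delta\phi}{2}\,[1+\tanh(\varepsilon l)],\qquad \Delta\phi>0 . \tag{2}
$$

In the notation of Refs. [4,5], $\varepsilon=1/(0.45\,l_{\rm imp})$. This is our small parameter.

With $K=2(J+J')$, the uniform ground state is described by the pressure

$$
P(\mu,K)=\max_{\|f\|=1}\big\{K|\langle\hat b\rangle|^2-\langle E_{\hat n}\rangle\big\}.
$$

The filling, condensate number, and compressibility are $\bar n=\partial_\mu P$, $\bar n_c=\partial_KP$, and $\kappa=\partial_\mu^2P$. In the SF phase, $P$ is analytic and $\kappa>0$ (Appendix A). The stiffness, sound speed, and impedance parameter are

$$
I=2J\bar n_c,\qquad c=\sqrt{I/\kappa},\qquad Z=\sqrt{I\kappa}. \tag{3}
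$$

Regarding $\bar n_c$ as a function of $\bar n$ and $K$, we define

$$
A=\frac{\partial\bar n_c}{\partial\bar n},\qquad
\Lambda=\frac2\kappa\frac{\partial\ln\bar n_c}{\partial K},\qquad
\Gamma=\frac12\frac{\partial^2\bar n_c}{\partial\bar n^2}-\frac\Lambda4 . \tag{4}
$$

## III. DYNAMICAL PHASE DIAGRAM

### A. Types of excitation

We introduce the profiles

$$
u_\pm=u_0\,{\rm sech}^2[\varepsilon(l\mp ct)],\qquad u_0=Z\varepsilon\Delta\phi/4 .
$$

**Theorem 1.** Fix $\Delta\phi$ and $T$, neither of which need be small. As $\varepsilon\to0$, the solution of Eqs. (1) and (2) satisfies

$$
\begin{aligned}
\delta n_l&=u_--u_++O(\varepsilon^2),\\
\delta n_{cl}&=A\,\delta n_l+\Gamma\,\delta n_l^2-\Lambda u_+u_-+W_l(t)+O(\varepsilon^{5/2}).
\end{aligned}\tag{5}
$$

The errors are uniform in $l$, in $0\le t\le T/\varepsilon$, and on compact subsets of the SF phase. The wavelet $W_l$ stays at the imprint:

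$$
|W_l(t)|\le C\varepsilon^2{\rm sech}^2(\varepsilon l),\qquad
W_0(t)=\Lambda u_0^2\sum_\nu q_\nu\cos\omega_\nu t . \tag{6}
$$

Here $C$ is independent of $T$, the weights $q_\nu\ge0$ sum to one, and the $\omega_\nu$ are the gapped (amplitude) frequencies at zero wave number.

The proof is in Appendix C. After separation, $u_+u_-$ and $W_l$ are exponentially small in $\varepsilon ct$ at the pulse centers. The condensate then changes by $Au_0+\Gamma u_0^2$ at the density peak and by $-Au_0+\Gamma u_0^2$ at the density dip. This gives the following classification.

| Type | Condition | Condensate at density peak | Condensate at density dip |
|---|---|---|---|
| In-phase | $A>\lvert\Gamma\rvert u_0$ | peak | dip |
| Out-of-phase | $A<-\lvert\Gamma\rvert u_0$ | dip | peak |
| Hybrid | $\lvert A\rvert<-\Gamma u_0$ | dip | dip |
| Bright hybrid (new) | $\lvert A\rvert<\Gamma u_0$ | peak | peak |

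The last two types occupy a strip of width $O(\varepsilon)$ in $A$. The error term in Eq. (5) moves its edges by only $O(\varepsilon^{3/2})$.

The wavelet accompanies all four types, which explains the coexistence noted in Ref. [5]. We define the wavelet regime as the region where its height $\Lambda u_0^2$ exceeds that of both condensate pulses:

$$
|A|<(\Lambda-|\Gamma|)\,u_0 . \tag{7}
$$

The equality of the mixed derivatives of $P$ gives $A=-(\partial\mu/\partial K)_{\bar n}$. The hole superfluid is defined in Ref. [4] by $(\partial\mu/\partial K)_{\bar n}>0$. Its numerically observed agreement with the out-of-phase region is therefore exact as $\varepsilon\to0$.

### B. Location of the boundaries

The following results are derived in Appendix D for $N\ge m+2$.

*Strong coupling.* For each integer $m\ge0$, a curve $A=0$ leaves the point $(K,\mu)=(0,mU)$ along

$$
\mu_*=mU+\frac{(m+1)K^2}{2U}+O(K^3). \tag{8}
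$$

On it, $\Gamma=-(m+1)+O(K)$ and $\Lambda=8(m+1)^2K/U+O(K^2)$. The wavelet is thus weak, and the excitation is a hybrid for

$$
|\mu-\mu_*|<\frac{m+1}{8}\sqrt{JK}\,\varepsilon\Delta\phi\,[1+O(K/U)]. \tag{9}
$$

This accounts for the hybrid regions near integer $\mu/U$. For the example $J/U=0.02$, $\mu/U=1$ of Ref. [5], the leading terms give $\mu_*\simeq1.0016U$ and a half-width $0.007\,\varepsilon\Delta\phi\,U$.

*Edges and tips of the lobes.* Next to the lobe of filling $m\ge1$, we have $A>0$ along the upper edge and $A<0$ along the lower edge. A curve $A=0$ leaves the tip, and on it

$$
\frac\Gamma\Lambda=\mathcal D_m\frac{K^2\bar n_c}{4U^2}+O(\bar n_c^2),\qquad
\mathcal D_m=\frac{4-1357d^2+848d^4-143d^6}{d(1-d^2)(4-d^2)^3}, \tag{10}
$$

where $d=(\sqrt{m+1}-\sqrt m)^2$. Since $\Gamma/\Lambda\to0$ at the tip, the wavelet dominates there. The hybrid and wavelet regimes thus both surround the set $A=0$, and the ratio $\Gamma/\Lambda$ decides between them.

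The numerator of $\mathcal D_m$ decreases in $d^2$ on $[0,0.03]$, an interval that contains all the lobes. It changes sign between $m=5$ ($d^2\simeq0.00207$) and $m=4$ ($d^2\simeq0.00311$). Near the tip, the outgoing pulses therefore carry **two condensate dips for $m\le4$ and two condensate peaks for $m\ge5$**. They are weaker than the wavelet but spatially separated from it.

### C. Formation of solitons

Solitons form at later times, when dispersion balances nonlinearity. Let $v$ be the real single-site ground state, $v'=\partial_\mu v$ at fixed $K$, and $G$ the single-site mean-field Hamiltonian minus its ground energy. Define

$$
\alpha=\frac c2\frac{\partial}{\partial\bar n}\ln\frac{\bar n_c^3}{\kappa},\qquad
\beta=\frac c2\left[\frac JK-\frac1{12}+\frac{J\kappa A^2}{2\bar n_c}-\frac{2c^2}{\kappa}\langle v',G^{-1}v'\rangle\right]. \tag{11}
$$

**Theorem 2.** Consider an SF point with $\beta\ne0$, and fix $\Delta\phi/\varepsilon$ and $T$, so that $u_0=O(\varepsilon^2)$. Let $w_\pm$ solve

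$$
\partial_tw+\alpha w\partial_xw-\beta\partial_x^3w=0,\qquad w_\pm(x,0)=\mp u_0\,{\rm sech}^2(\varepsilon x).
$$

Then, uniformly in $l$ and in $0\le t\le T/\varepsilon^3$,

$$
\delta n_l=w_+(l-ct,t)+w_-(-l-ct,t)+O(\varepsilon^{5/2}),\qquad
\delta n_{cl}=A\,\delta n_l+O(\varepsilon^{5/2}).
$$

The proof is in Appendix E. The solitons of $w$ correspond to the bound states $-\gamma^2$ of $-\partial_x^2+\alpha w(x,0)/6\beta$. They have height $-12\beta\gamma^2/\alpha$ and lattice speed $c-4\beta\gamma^2$, and the spectrum of a ${\rm sech}^2$ well is explicit [14].

For $\alpha\neq0$, exactly one pulse therefore contains solitons: the dip if $\alpha\beta>0$, and the peak if $\alpha\beta<0$. Their number is $\lceil s\rceil$, where

$$
s(s+1)=\frac{|\alpha|Z\Delta\phi}{24|\beta|\varepsilon},\quad s>0,\qquad \gamma_j=\varepsilon(s-j),\quad 0\le j<s .
$$

They are in-phase for $A>0$ and out-of-phase for $A<0$.

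As a check, take $K\to0$ with $J'=0$, and let $\sigma$ be the fractional part of $\bar n$. Then $\alpha\propto1-2\sigma$, and $\beta$ vanishes at $(1-2\sigma)^2=1/7$. These are the hard-core boundaries of Ref. [7].

## IV. EXCITATION TRANSPORT THROUGH AN MI SHELL

We now let the chemical potential $\mu_l$ depend on the site. It equals $\mu_L$ far to the left and $\mu_R$ far to the right, both in the SF phase. On a finite set of sites in between it is arbitrary, and it may contain MI plateaus. The ground state has a strictly positive order parameter $g_l$ (Appendix F).

We imprint $\phi_l=\Theta(\varepsilon l)$, where $\Theta'$ is smooth and compactly supported in $X<0$. Put $X=\varepsilon l$, $\tau=\varepsilon t$, and $V_0=-\varepsilon c_L\Theta'/2$, and define

$$
V=\begin{cases}V_0(X-c_L\tau)-V_0(X+c_L\tau)+rV_0(-X-c_L\tau),&X<0,\\ (1+r)\,V_0(c_LX/c_R-c_L\tau),&X\ge0,\end{cases}
\qquad r=\frac{Z_L-Z_R}{Z_L+Z_R}.
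$$

Each nonzero pulse in $V$ has an $\ell^2$ norm of order $\varepsilon^{1/2}$.

**Theorem 3.** Fix the junction, $\Theta$, and $T$. For $0\le t\le T/\varepsilon$,

$$
\|\delta n-\kappa V\|_{\ell^2}+\|\delta n_c-A\kappa V\|_{\ell^2}=O(\varepsilon),
$$

where $\kappa$ and $A$ take their bulk values on each side. Once the incident pulse has passed, the transmitted fraction of its energy is

$$
\mathcal T=\frac{4Z_LZ_R}{(Z_L+Z_R)^2}+O(\varepsilon^{1/2}),\qquad Z=\sqrt{2J\bar n_c\kappa}. \tag{12}
$$

The form of Eq. (12) is familiar from Bogoliubov phonons [9] and Luttinger liquids [15]. The theorem establishes it for nonlinear dynamics across an MI region, at any coupling and for an imprinted phase of any size.

The junction is held fixed as $\varepsilon\to0$. A thick MI shell is an exponentially weak Josephson link [16], and our error constant is not uniform in its thickness. Narrow pulses, which can excite the particle and hole bands of the shell [17], are not covered. Since $\mathcal T>0$, the complete reflection reported in Ref. [5] cannot be due to long-wavelength impedance mismatch alone.

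## V. OUT-OF-PHASE PULSE INJECTION TO THE SF SHELL

Equal chemical potentials give $Z_L=Z_R$, but they are not necessary. Fix $K$ below the tip of the $m$th lobe, with $N\ge m+2$. At both edges of the lobe, $\bar n_c\to0$ while $\kappa$ stays bounded (Appendix D), so $Z\to0$.

By continuity, every $\mu_L$ slightly above the lobe has a partner $\mu_R$ slightly below it with $Z_R=Z_L$. For this pair $A_L>0>A_R$. **A wide in-phase pulse then crosses the MI shell without reflection and emerges as an out-of-phase pulse.** A monotonic potential suffices for this conversion.

At strong coupling, Appendix D gives $Z^2\to(J/K)\,\sigma(1-\sigma)$. The matching condition becomes

$$
\sigma_L=\sigma_R\qquad\text{or}\qquad\sigma_L+\sigma_R=1 .
$$

For example, fillings $1.2$ and $0.8$ are matched in this limit.

## VI. CONCLUSION

We have determined the dynamical phase diagram of wide phase imprints in terms of the ground-state quantities $A$, $\Gamma$, and $\Lambda$. Equation (5) contains the four types found numerically and predicts a bright hybrid. Weak imprints evolve into an explicit number of KdV solitons. Transmission through an MI shell is governed by $Z$, which can match a particle superfluid to a hole superfluid.

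These results concern the Gutzwiller equation with a finite cutoff, and their error constants may depend on that cutoff. The hybrid profiles are established while the pulses travel any fixed multiple of their width. Their later evolution, and imprints only a few sites wide, remain open.

## APPENDIX A: SINGLE-SITE PROBLEM

For $h>0$, let $e(\mu,h)$ and $v>0$ be the ground energy and ground vector of $E_{\hat n}-h(\hat b+\hat b^\dagger)$. Let $G$ be this operator minus $e$, and put $S(\mu,h)=\langle v,\hat bv\rangle$.

**Lemma 1.** $0<\partial_hS<S/h$.

Without a cutoff, this was proved in Ref. [13] by a correlation inequality. The argument below covers finite $N$. Its second half is a form of the variance inequality for birth–death chains of Ref. [18].

*Proof.* Put $\lambda_n=h\sqrt{n+1}\,v_{n+1}/v_n$ and $d_n=h^2n/\lambda_{n-1}$, with $\lambda_N=d_0=0$. The eigenvalue equation is $\lambda_n+d_n=E_n-e$, so

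$$
\lambda_{n+1}-\lambda_n=\Big(Un-\mu-\frac{h^2}{\lambda_n}\Big)+h^2n\Big(\frac1{\lambda_{n-1}}-\frac1{\lambda_n}\Big).
$$

Suppose that $n$ is the first index with $\lambda_{n+1}\ge\lambda_n$. The second term is then nonpositive, so the first is nonnegative. At the next index, the first term is positive and the second is nonnegative. By induction $\lambda$ increases up to $N$, contradicting $\lambda_N=0$. Hence $\lambda_n$ strictly decreases and $d_n$ strictly increases.

Let $T_n=v_n^2\lambda_n=v_{n+1}^2d_{n+1}$, so that $\sum_n T_n=hS$. By monotonicity, the sums

$$
a_n=\sum_{j\le n}v_j^2(\lambda_j-hS),\qquad b_n=\sum_{j\le n}v_j^2(hS-d_j)
$$

are positive for $n<N$. They satisfy $a_n+b_n=T_n$. For real $y\perp v$, put $\Delta_n=y_{n+1}/v_{n+1}-y_n/v_n$. Summation by parts gives

$$
\langle y,Gy\rangle=\sum_n T_n\Delta_n^2,\qquad h\langle y,(\hat b+\hat b^\dagger)v\rangle=\sum_n(b_n-a_n)\Delta_n .
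$$

Perturbation theory gives $\partial_hS=\max_y\langle y,(\hat b+\hat b^\dagger)v\rangle^2/\langle y,Gy\rangle$, which is positive. By the Cauchy–Schwarz inequality, $h^2\partial_hS\le\sum_n(b_n-a_n)^2/T_n<hS$. ∎

Since $P=\max_h(-e-h^2/K)$, an SF point has a unique $h>0$ with $h=KS$. Define $F=\langle E_{\hat n}\rangle-K|\langle\hat b\rangle|^2+P\ge0$. We have $(\hat b^\dagger-\hat b)v=G\hat nv/h$ and $\langle\hat nv,G\hat nv\rangle=hS$. At $f\propto v+y+i\tilde y$, with real $y,\tilde y\perp v$, the quadratic part of $F$ is therefore

$$
\langle y,Gy\rangle-K\langle y,(\hat b+\hat b^\dagger)v\rangle^2+\langle\tilde y,G\tilde y\rangle-\frac K{h^2}\langle\tilde y,G\hat nv\rangle^2 . \tag{A1}
$$

The $y$ part is positive definite by Lemma 1. The $\tilde y$ part is nonnegative and vanishes only in the gauge direction $(\hat n-\bar n)v$. The minimum is thus nondegenerate modulo gauge, which gives the analyticity of $P$ and $0<\kappa<\infty$.

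## APPENDIX B: CANONICAL VARIABLES AND STABILITY

Let $g_l>0$ solve $g_l=S(\mu_l,h_l)$, where $h_l=J(g_{l+1}+g_{l-1})+2J'g_l$. The energy relative to this state is

$$
H=\sum_l\Big[F_l+\frac{I_l}2\Big|\frac{\Phi_{l+1}}{g_{l+1}}-\frac{\Phi_l}{g_l}\Big|^2\Big],\qquad I_l=2Jg_lg_{l+1}, \tag{B1}
$$

as is seen by expanding the square. Here $F_l$ is the function $F$ at the SF point $(\mu_l,K_l)$, with $K_l=h_l/g_l$. Appendix A therefore applies at every site, even inside an MI plateau. In the uniform system, $K_l=K$ and $I_l=I$.

At each site write $f_n=e^{i(\theta_0+n\theta)}\tilde f_n$ with $\tilde f_0,\tilde f_1>0$. Take $\theta$, $\rho=\delta n_l$, and $\tilde{\mathbf f}=(\tilde f_n)_{n\ge2}$ as coordinates. Let $\mathbf f_0+\mathbf w\rho+O(\rho^2)$ be the real minimizer of $F$ at fixed $\rho$, and set

$$
\tilde{\mathbf f}=\mathbf f_0+\mathbf w\rho+(\xi+i\eta)/\sqrt2,\qquad \vartheta=\theta+\sqrt2\,\mathbf w\cdot\eta .
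$$

Up to a total derivative, $i\langle f,\dot f\rangle=-\rho\dot\vartheta-\xi\cdot\dot\eta$, so these variables are canonical.

Write $\zeta=(\xi,\eta)$ and $\Phi_l=g_le^{i\vartheta_l}\psi_l(\rho,\zeta)$. Under $\eta\to-\eta$, $F$ is invariant and $\psi$ is complex conjugated. Together with the choice of $\mathbf w$, this gives

$$
F=\frac{\rho^2}{2\kappa}+\frac12\zeta\cdot M\zeta+\cdots,\qquad \psi=1+a\rho+p\cdot\xi+i\tilde p\cdot\eta+\cdots .
$$

Here $M={\rm diag}(M_1,M_2)>0$, $a=A/2\bar n_c$, and $p,\tilde p$ are real vectors.

The Hamiltonian depends on the phases only through $k_l=\vartheta_{l+1}-\vartheta_l$. Let $D$ denote the centered difference between sites and bonds, and let $\mathcal J(\xi,\eta)=(\eta,-\xi)$. Equation (1) becomes

$$
\dot\rho=-D\,\partial_kH,\qquad\dot k=-D\,\partial_\rho H,\qquad\dot\zeta=\mathcal J\partial_\zeta H . \tag{B2}
$$

For $x=(\rho,k,\zeta)$ this reads $\dot x=\Omega\nabla H(x)$, with $\Omega$ constant, bounded, and antisymmetric on $\ell^2$. The quadratic part of $H$ is

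$$
H_2=\sum_l\Big\{\frac{\rho^2}{2\kappa}+\frac{\zeta\cdot M\zeta}2+\frac I2\big[D(a\rho+p\cdot\xi)\big]^2+\frac I2\big[k+D(\tilde p\cdot\eta)\big]^2\Big\}. \tag{B3}
$$

It is equivalent to $\|x\|^2$, where $\|\cdot\|$ is the $\ell^2$ norm. Thus $H$ is uniformly convex on a small ball, and by energy conservation small solutions remain small for all time.

**Lemma 2.** Let $x$ be a small solution. Let $x_a(t)$ be a small curve with residual $\mathcal R=\dot x_a-\Omega\nabla H(x_a)$. Then

$$
\|x-x_a\|(t)\le Ce^{C\int_0^t\|\dot x_a\|_\infty dt'}\Big(\|x-x_a\|(0)+\int_0^t\|\mathcal R\|\,dt'\Big).
$$

*Proof.* We use the relative energy method [19]. The quantity $\mathcal E=H(x)-H(x_a)-\langle\nabla H(x_a),x-x_a\rangle$ is equivalent to $\|x-x_a\|^2$. Antisymmetry of $\Omega$ gives

$$
\dot{\mathcal E}=\langle\dot x_a,\nabla H(x)-\nabla H(x_a)-H''(x_a)(x-x_a)\rangle-\langle\mathcal R,\nabla H(x)-\nabla H(x_a)\rangle .
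$$

Since $H$ is a sum of nearest-neighbor terms with bounded third derivatives, $\dot{\mathcal E}\le C\|\dot x_a\|_\infty\mathcal E+C\|\mathcal R\|\mathcal E^{1/2}$. Gronwall's inequality completes the proof. ∎

## APPENDIX C: PROOF OF THEOREM 1

Here and in Appendix E, a field is called $O(\varepsilon^j)$ if it is $\varepsilon^j$ times a function of $X=\varepsilon l$ whose Sobolev norms are bounded uniformly in $\varepsilon$ and $t$. Its $\ell^2$ norm is then $O(\varepsilon^{j-1/2})$, and applying $D$ gains a factor $\varepsilon$. The field $k$ is sampled at bond centers.

With $\partial=\partial/\partial l$ and $M'=F_{\rho\zeta\zeta}$, Taylor expansion of Eq. (B1) gives

$$
\begin{aligned}
\partial_kH&=I(1+2a\rho)k+I\tilde p\cdot\partial\eta+\cdots,\\
\partial_\rho H&=\rho/\kappa+\tfrac12F_{\rho\rho\rho}\rho^2+Iak^2-Ia^2\partial^2\rho+\cdots,\\
\partial_\zeta H&=M\zeta+\big(\tfrac12F_{\rho\rho\xi}\rho^2+Ik^2p,\ -I\tilde p\,\partial k\big)+\rho M'\zeta+\cdots .
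\end{aligned}\tag{C1}
$$

Suppose that $\rho,k=O(\varepsilon)$ and $\zeta=O(\varepsilon^2)$. In the first two lines, the derivative terms and all omitted terms are $O(\varepsilon^3)$. In the third line, the omitted terms are $O(\varepsilon^3)$, and those containing $\zeta$ are $O(\varepsilon^4)$. The last statement holds because every bond term quadratic in $\zeta$ contains two factors of $k$ or $\partial$.

*Slow variables.* Take $\rho=\rho_1+\rho_2$ and $k=k_1+k_2$, where

$$
\rho_1=u_--u_+,\qquad k_1=-(u_++u_-)/Z .
$$

These solve the linear wave equations with $\rho_1=0$ and $k_1=-\partial\phi$ at $t=0$. The corrections solve

$$
\dot\rho_2+I\partial k_2=-2Ia\,\partial(\rho_1k_1),\qquad
\dot k_2+\partial\rho_2/\kappa=-\partial\big(\tfrac12F_{\rho\rho\rho}\rho_1^2+Iak_1^2\big),
$$

with zero initial data. They are $O(\varepsilon^2)$ for $t\le T/\varepsilon$. The first two equations of (B2) then hold up to $O(\varepsilon^4)$.

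*Fast variables.* Take $\zeta=\zeta_s+\zeta_w+\zeta_3$, where

$$
\zeta_s=-M^{-1}\big(\tfrac12F_{\rho\rho\xi}\rho_1^2+Ik_1^2p,\ -I\tilde p\,\partial k_1\big).
$$

The wavelet part solves, separately at each $X$,

$$
\dot\zeta_w=\mathcal J(M+\rho_1M')\zeta_w,\qquad\zeta_w(0)=-\zeta_s(0). \tag{C2}
$$

The flow of $\mathcal JM$ conserves $\zeta\cdot M\zeta$, and $\int_0^\infty|\rho_1|\,dt$ is bounded uniformly in $X$ and $\varepsilon$. Hence

$$
|\zeta_w(t)|\le C|\zeta_w(0)|\le C\varepsilon^2{\rm sech}^2X .
$$

Differentiating Eq. (C2) gives the same bound for the $X$ derivatives.

The remaining terms of order $\varepsilon^3$ in the fast equation, including $\dot\zeta_s$, do not contain $\zeta_w$. They depend on time only through $\varepsilon t$. We cancel them by choosing $\zeta_3=O(\varepsilon^3)$, which is possible because $M$ is invertible. Then $\dot\zeta_3=O(\varepsilon^4)$.

*Error.* The total residual is $O(\varepsilon^4)$, the initial mismatch is $O(\varepsilon^3)$, and $\|\dot x_a\|_\infty=O(\varepsilon^2)$. Lemma 2 gives $\|x-x_a\|=O(\varepsilon^{5/2})$, which also bounds the error at each site.

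*Condensate.* A uniform twist $k$ replaces $K$ by $K-2J(1-\cos k)$. To second order, $\xi_s$ is the minimizer of this twisted energy at fixed $\rho$, and $\eta$ does not affect $|\psi|^2$. Therefore

$$
\delta n_c=A\rho+\frac12\frac{\partial^2\bar n_c}{\partial\bar n^2}\rho^2-J\frac{\partial\bar n_c}{\partial K}k^2+W+O(\varepsilon^3),\qquad W=2\bar n_c\,p\cdot\xi_w .
$$

Now $J\partial\bar n_c/\partial K=\Lambda Z^2/4$ and $Z^2k_1^2=\rho_1^2+4u_+u_-$. Substitution gives Eq. (5).

At $X=0$ we have $\rho_1=0$ for all $t$, and $\partial k_1=0$ at $t=0$. Equation (C2) then yields

$$
W_0(t)=2\bar n_cIk_1(0,0)^2\;p\cdot M_1^{-1/2}\cos\!\Big(t\sqrt{M_1^{1/2}M_2M_1^{1/2}}\Big)M_1^{-1/2}p .
$$

This is a sum of cosines with nonnegative weights. At $t=0$ it cancels the contribution of $\xi_s$, so $W_0(0)=\Lambda u_0^2$. This proves Eq. (6).

All the constants are locally uniform in the SF phase, by the nondegeneracy of Eq. (A1). ∎

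## APPENDIX D: THE CURVES $A=0$

Where $A=0$, the $K$ derivatives of $\bar n_c$ at fixed $\bar n$ and at fixed $\mu$ coincide. Also $\partial^2\bar n_c/\partial\bar n^2=\kappa^{-2}\partial_K\kappa$ there. With derivatives at fixed $\mu$,

$$
\Lambda=\frac2\kappa\,\partial_K\ln\bar n_c,\qquad\Gamma=\frac1{2\kappa}\,\partial_K\ln\frac\kappa{\bar n_c}. \tag{D1}
$$

*Strong coupling.* Put $m_1=m+1$ and $\mu=mU+Km_1y$, with $|y|<1$. To first order in $K$, only $|m\rangle$ and $|m+1\rangle$ mix. The optimal weight of $|m+1\rangle$ is $\sigma=(1+y)/2$, and $h^2=K^2m_1\sigma(1-\sigma)$.

At second order, the two levels shift by $-h^2m/U$ and $-h^2(m+2)/U$. Thus

$$
P=-E_m+\frac{Km_1}4(1+y)^2+\frac{K^2m_1}{4U}(1-y^2)(m_1+y)+O(K^3).
$$

The degeneracy is lifted at first order and the maximum is nondegenerate, so the remainder is analytic in $(y,K)$. Differentiation gives

$$
\bar n_c=\frac{m_1}4(1-y^2)+\frac{Km_1}{4U}(2m_1+y+y^3)+O(K^2),\qquad\kappa=\frac{1+O(K)}{2Km_1}.
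$$

Hence $A$ vanishes at $y=K/2U+O(K^2)$, with slope $\partial_\mu A=-K^{-1}[1+O(K)]$. Together with Eqs. (3) and (D1), this gives Eqs. (8) and (9), the stated values of $\Gamma$ and $\Lambda$, and the limit of $Z$ used in Sec. V.

*Edges.* Set $U=1$, $z=h^2$, and $\mathcal G(\mu,z)=-e(\mu,\sqrt z)$. Then

$$
\mathcal G_z=\frac1K,\qquad\bar n_c=\frac z{K^2},\qquad\kappa=\mathcal G_{\mu\mu}-\frac{\mathcal G_{\mu z}^2}{\mathcal G_{zz}} .
$$

Lemma 1 gives $\mathcal G_{zz}<0$, so $A$ has the sign of $\mathcal G_{\mu z}$.

Let $\Delta_+=m-\mu>0$ and $\Delta_-=\mu-m+1>0$. Fourth-order perturbation theory gives $\mathcal G=-E_m+\chi z-\chi_2z^2+O(z^3)$, where $\chi_2=\chi Y-R$ and

$$
\chi=\frac{m+1}{\Delta_+}+\frac m{\Delta_-},\qquad Y=\frac{m+1}{\Delta_+^2}+\frac m{\Delta_-^2},
$$

$$
R=\frac{(m+1)(m+2)}{\Delta_+^2(2\Delta_++1)}+\frac{m(m-1)}{\Delta_-^2(2\Delta_-+1)} .
$$

Termwise comparison shows that $R<(m+1)^2/\Delta_+^3+m^2/\Delta_-^3<\chi Y$. Hence $\chi_2>0$, and $\kappa$ stays bounded at the edge $K\chi=1$. Near the edge, $A$ has the sign of $\chi'=d\chi/d\mu$, which is positive above the tip and negative below it.

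*Tip.* Here $\chi'=0$ and $\chi''>0$, so $\mathcal G_{\mu z}=0$ defines a unique local curve. On it, Eq. (D1) gives

$$
\frac{4\Gamma}\Lambda=\frac{\mathcal G_{\mu\mu z}/\mathcal G_{\mu\mu}}{1/z+2\mathcal G_{zz}/\mathcal G_z}-1=\mathcal D_mz+O(z^2),\qquad
\mathcal D_m=\frac{4\chi_2}\chi-\frac{\chi_2''}{\chi''},
$$

and $\Lambda>0$ for small $z$. At the tip, $\Delta_\pm=(1\pm d)/2$, $m+1=\Delta_+^2/d$, and $m=\Delta_-^2/d$. It follows that

$$
\chi=\frac1d,\qquad Y=\frac2d,\qquad\chi''=\frac8{d(1-d^2)},\qquad Y''=\frac{48(1+d^2)}{d(1-d^2)^2}.
$$

The term $\chi Y$ contributes $-12d^2/(1-d^2)$ to $d\,\mathcal D_m$. The term $-R$ contributes $B(d)+B(-d)$, where

$$
B(d)=\frac{1+6d+d^2}{4(2+d)}\left[\frac{3(1-d)}{1+d}+\frac{2(1-d)}{2+d}+\frac{1-d^2}{(2+d)^2}-4\right].
$$

Their sum gives Eq. (10). ∎

## APPENDIX E: PROOF OF THEOREM 2

We use the counterpropagating-wave construction known for lattice chains [20]. Let $\rho,k=O(\varepsilon^2)$, with each time derivative gaining a factor $\varepsilon$.

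Starting from $\zeta=0$, iterate

$$
\zeta\mapsto M^{-1}\big[\mathcal J^{-1}\dot\zeta-(\partial_\zeta H-M\zeta)\big].
$$

Each step gains a power of $\varepsilon$, since every $\zeta$-dependent term on the right contains a derivative or another small field. Finitely many steps solve the fast equation up to $O(\varepsilon^6)$, with

$$
\xi=O(\varepsilon^4),\qquad\eta=IM_2^{-1}\tilde p\,\partial k+O(\varepsilon^5).
$$

Insert this into Eq. (C1) and use $D=\partial+\partial^3/24+\cdots$. Up to $O(\varepsilon^6)$, the slow equations are

$$
\dot\rho=-\partial\big[I(1+2a\rho)k+d_1\partial^2k\big],\qquad
\dot k=-\partial\big[\rho/\kappa+\tfrac12F_{\rho\rho\rho}\rho^2+Iak^2+d_2\partial^2\rho\big],
$$

where $d_1=I^2\tilde p\cdot M_2^{-1}\tilde p+I/24$ and $d_2=1/(24\kappa)-Ia^2$.

For $\rho_\pm=(\rho\pm Zk)/2$, they take the form

$$
(\partial_t\pm c\partial)\rho_\pm\pm\partial\Big[\frac\alpha2\rho_\pm^2-\beta\partial^2\rho_\pm+e_1\rho_+\rho_-+e_2\rho_\mp^2+e_3\partial^2\rho_\mp\Big]=0,
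$$

with constants $e_j$ and

$$
\alpha=3ca+ZF_{\rho\rho\rho}/2,\qquad\beta=-(d_1/Z+Zd_2)/2 .
$$

Since $F_{\rho\rho\rho}=\partial(1/\kappa)/\partial\bar n$, this $\alpha$ agrees with Eq. (11).

To evaluate $\beta$, note that the $\eta$ directions are symplectically orthogonal to the $\rho$ direction. In Eq. (A1) they are therefore the vectors $\tilde y\perp v,v'$, and $\tilde p\cdot\eta=\langle\tilde y,G\hat nv\rangle/hS$.

Put $Q=\langle v',G^{-1}v'\rangle$. Since $\langle\hat nv,v'\rangle=\kappa/2$, the maximum of $\langle\tilde y,G\hat nv\rangle^2/\langle\tilde y,G\tilde y\rangle$ over these vectors is $R_0=hS-\kappa^2/4Q$. Equation (A1) then gives

$$
\tilde p\cdot M_2^{-1}\tilde p=\frac{R_0}{2hS(hS-R_0)}=\frac{2Q}{\kappa^2}-\frac1{2K\bar n_c},
$$

which yields $\beta$ in Eq. (11).

Let $\rho_\pm^0=w_\pm(\pm l-ct,t)$. Solutions of the KdV equation with Schwartz data stay in the Schwartz class, with bounded seminorms on finite time intervals [21]. After rescaling, this shows that $\rho_\pm^0=O(\varepsilon^2)$ for $t\le T/\varepsilon^3$. We take

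$$
\rho_+=\rho_+^0-\frac1{2c}\Big[e_1\Big(\rho_+^0\rho_-^0+\partial\rho_+^0\int_{-\infty}^l\rho_-^0\Big)+e_2(\rho_-^0)^2+e_3\partial^2\rho_-^0\Big],
$$

and the mirror-image expression for $\rho_-$. The correction is $O(\varepsilon^4)$. It cancels the coupling terms because, to leading order, $\partial_t+c\partial$ annihilates $\rho_+^0$ and acts as $2c\partial$ on $\rho_-^0$.

The residual is $O(\varepsilon^6)$, the initial mismatch is $O(\varepsilon^3)$, and $\|\dot x_a\|_\infty=O(\varepsilon^3)$. Lemma 2 gives $\|x-x_a\|=O(\varepsilon^{5/2})$ for $t\le T/\varepsilon^3$. Expanding $|\psi|^2$ gives the statement for $\delta n_c$. ∎

## APPENDIX F: PROOF OF THEOREM 3

*Ground state.* By Lemma 1, the map $g_l\mapsto S(\mu_l,h_l[g])$ preserves order. It is bounded by $\sqrt N$, so iteration from the constant $\sqrt N$ gives a decreasing sequence.

In each bulk region, $K\lim_{h\to0}S/h>1$. A small multiple of a long half-wave of a sine, extended by zero and placed anywhere in that region, is therefore a subsolution. The iterates stay bounded below in both tails, and hence at every site. They converge to a positive solution $g_l$.

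The upper and lower limits $g^\pm$ at $+\infty$ obey $g^+\le S(\mu_R,Kg^+)$ and $g^-\ge S(\mu_R,Kg^-)$. By Lemma 1, both equal the bulk value $g_R$.

For large $l$, the deviations $\Delta_l=|g_l-g_R|$ then satisfy $\Delta_l\le\lambda h_l[\Delta]$ with $\lambda K<1$. Summing over $l$ shows that they are summable. The left side is treated in the same way. Consequently $\kappa_l$, $a_l$, and $I_l$ differ from their bulk values by summable sequences, and Appendix B applies with uniform constants. By Eq. (B1), this state minimizes the energy.

*Approximate solution.* Let $j$ be the current associated with $V$, equal to $ZV$ for each right-moving term and $-ZV$ for each left-moving term. On either side,

$$
\kappa\dot V+\partial j=0,\qquad \partial_tj/I+\partial V=0 .
$$

The value of $r$ makes both $V$ and $j$ continuous at $X=0$. Put $y=(V,j,0)$, so that $\|y\|=O(\varepsilon^{1/2})$ and $\|\dot y\|=O(\varepsilon^{3/2})$. We define $x_a$ by

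$$
\nabla H(x_a)=y,
$$

which has a unique small solution by the inverse function theorem.

Let $\mathcal C={\rm diag}(\kappa_l,1/I_l,0)$. Equation (B3) gives

$$
\|H''(0)\mathcal Cy-y\|\le C\big(\|D(a_l\kappa_lV)\|+\|Dj\|\big)=O(\varepsilon).
$$

The same expression for $\dot y$ is $O(\varepsilon^2)$. Moreover, $\dot x_a=H''(x_a)^{-1}\dot y$ and $\|H''(x_a)-H''(0)\|=O(\varepsilon^{1/2})$. Therefore, in $\ell^2$,

$$
x_a=\mathcal Cy+O(\varepsilon),\qquad\dot x_a=\mathcal C\dot y+O(\varepsilon^2).
$$

The residual is thus

$$
\mathcal R=\big(\kappa_l\dot V+Dj,\ \partial_tj/I_l+DV,\ 0\big)+O(\varepsilon^2).
$$

Its explicit part has three sources:

- The bulk discretization error is $O(\varepsilon^{5/2})$ in $\ell^2$.
- The deviations of $\kappa_l$ and $I_l$ from their bulk values contribute $O(\varepsilon^2)$.
- The differences straddling $X=0$ contribute $O(\varepsilon^2)$, by the continuity of $V$ and $j$.

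The initial mismatch is $O(\varepsilon)$, so Lemma 2 gives $\|x-\mathcal Cy\|=O(\varepsilon)$ for $t\le T/\varepsilon$. This proves the estimates for $\delta n$ and $\delta n_c$.

By Eq. (B3), the energy on $l>0$ is $\sum_{l>0}(\kappa V^2/2+j^2/2I)+O(\varepsilon^{3/2})$. The incident energy is of order $\varepsilon$. Their ratio is $(1+r)^2Z_R/Z_L+O(\varepsilon^{1/2})$, which is Eq. (12). ∎

## References

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[2] M. Greiner *et al.*, Nature **415**, 39 (2002).

[3] S. Burger *et al.*, Phys. Rev. Lett. **83**, 5198 (1999); J. Denschlag *et al.*, Science **287**, 97 (2000).

[4] K. V. Krutitsky, J. Larson, and M. Lewenstein, Phys. Rev. A **82**, 033618 (2010).

[5] Y. Watanabe, S. Watabe, and T. Nikuni, arXiv:2103.02891.

[6] R. Balakrishnan, I. I. Satija, and C. W. Clark, Phys. Rev. Lett. **103**, 230403 (2009).

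[7] E. Demler and A. Maltsev, arXiv:1102.3349; E. Demler, A. Maltsev, and A. Prokofiev, arXiv:1201.6400.

[8] F. Béthuel, P. Gravejat, J.-C. Saut, and D. Smets, arXiv:0903.4801.

[9] S. Watabe and Y. Kato, Phys. Rev. A **78**, 063611 (2008).

[10] K. V. Krutitsky and P. Navez, Phys. Rev. A **84**, 033602 (2011).

[11] M. Di Liberto *et al.*, arXiv:1709.06575.

[12] F. Caleffi, arXiv:2208.01409, Sec. 4.2.3.

[13] S. Farhat, M. Lemm, D. Périce, and S. Petrat, arXiv:2612.31448, Theorem 1 and Lemma 11.

[14] P. G. Drazin and R. S. Johnson, *Solitons: An Introduction* (Cambridge University Press, 1989).

[15] I. Safi and H. J. Schulz, Phys. Rev. B **52**, R17040 (1995).

[16] S. Vishveshwara and C. Lannert, Phys. Rev. A **78**, 053620 (2008).

[17] S. D. Huber and G. Blatter, arXiv:0807.3173.

[18] Y. Nazarathy and G. Weiss, Queueing Syst. **59**, 135 (2008).

[19] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979).

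[20] G. Schneider and C. E. Wayne, in *Equadiff 99* (World Scientific, 2000), p. 390.

[21] T. Kato, Adv. Math. Suppl. Stud. **8**, 93 (1983).
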